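# Realizing prescribed statistics of the local density of states in two-dimensional disordered dielectrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which frequency correlations of the local density of states (LDOS) can occur in a statistically homogeneous two-dimensional dielectric. Every LDOS spectrum is a positive measure broadened by the Lorentzian line shape due to loss. We prove that, in the limit of small loss, this is the only restriction on the statistics of the normalized LDOS. Every random spectrum of this form is approached by a random mosaic of any two given dielectrics, however weak their contrast. The result holds in a spectral window any fixed number of linewidths wide. For an in-plane electric field it holds jointly in any finite number of such windows, placed at arbitrary frequencies. It follows that the short-range peak and the infinite-range plateau of the correlation function can be chosen independently. We also obtain a necessary and sufficient condition for a correlation matrix to be attainable.

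---

The local density of states (LDOS) sets the rate at which a source emits light. In a disordered material it is a random function of position and frequency, so designing such a material for emission means designing the statistics of this function. The variance of LDOS has been identified with the $C_0$ speckle correlation [1–3]. It depends on the near-field environment of the source [4] and has been measured [5]. Structural correlations now provide extensive control of light transport [6], and the statistics of speckle patterns can be customized by shaping the incident field [7]. Much less is known about which LDOS statistics a material can have.

The closest work is that of Riboli et al. [8]. They measured the frequency correlation of LDOS in perforated membranes and described it by

$$
C(\Delta\nu)=F_1\frac{\ln (2k\ell)}{\pi k\ell}+F_2\,\mathrm{Re}\left[\frac{D_B}{D(\Delta\nu)}-1\right]. \tag{1}
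$$

Here $k$ is the wavenumber, $\ell$ is the mean free path, $D_B$ and $D$ are the bare and renormalized diffusion coefficients, and $F_{1,2}\le1$. The first term is a plateau due to single scattering and the second is a peak due to multiple scattering. The two can be adjusted separately to a degree, but both decrease as the disorder is weakened, and the peak has a prescribed form. Reference [8] proposed the design of materials with predefined LDOS correlations as a goal. Work on inverse design has addressed deterministic spectra, either numerically [9] or by constructing gaps in the spectrum [10–12]. To our knowledge, the set of attainable LDOS correlations has not been determined.

Here we determine this set for two-dimensional (2D) media in the limit of small loss. The result concerns the full joint distribution of LDOS at different frequencies, and it involves no diffusion approximation or selection of diagrams. Complete proofs are given in the Supplemental Material.

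We set the speed of light to one and consider the modes

$$
-\nabla\cdot(a\nabla\psi_n)=\lambda_n w\psi_n,\qquad \int w\psi_n^2\,d^2\mathbf r=1, \tag{2}
$$

where $\lambda_n$ is the squared frequency. TM polarization has $(w,a)=(\epsilon,1)$ and is the scalar model behind Eq. (1). TE polarization has $(w,a)=(1,1/\epsilon)$ and an in-plane electric field, as in the experiment [8]. The local weight of a mode is $I_n=\psi_n^2$ for TM. For TE it is the electric energy density $I_n=\nabla\psi_n\cdot a\nabla\psi_n/\lambda_n$. Up to a factor that cancels on normalization, the measured LDOS is

$$
\rho(\mathbf r,\omega)=\int d^2\mathbf r'\,\phi(\mathbf r'-\mathbf r)\sum_n\theta(\lambda_n)\,I_n(\mathbf r')\,P_\eta(\lambda_n-\omega^2). \tag{3}
$$

The Lorentzian $P_\eta(v)=\eta/[\pi(v^2+\eta^2)]$ describes a uniform loss, with photon lifetime $\tau=\omega/\eta$. The collection profile $\phi\ge0$ is twice continuously differentiable, compactly supported and of unit integral. For TM it may also be a point or a uniform disk. For TM we take $\theta=1$, so that $\pi\rho$ is the imaginary part of the Green's function averaged over the spot. For TE, $\theta\ge0$ is a fixed smooth cutoff with compact support in $(0,\infty)$, equal to one over the band of interest.

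Choose frequencies $\omega_1<\dots<\omega_J$ and let $Q=\omega_1^2/\eta$ be the quality factor. Near $\omega_j$ we use the reduced detuning $x=(\omega^2-\omega_j^2)/\eta\simeq2(\omega-\omega_j)\tau$ and write $\rho_j(x)$ for the LDOS. The normalized LDOS and its correlation function are

$$
u_j(x)=\frac{\rho_j(x)}{\langle\rho_j(x)\rangle},\qquad C_{jl}(x,x')=\langle u_j(x)u_l(x')\rangle-1 . \tag{4}
$$

We call random functions $U_1,\dots,U_J$ *admissible* if

$$
U_j(x)=\int P_1(x-y)\,m_j(dy),\qquad 0<\langle U_j(0)^2\rangle<\infty, \tag{5}
$$

where the $m_j$ are random positive measures with any joint distribution. By Eq. (3), the LDOS of every medium is admissible whenever Eq. (4) is defined. Our main result is the converse.

**Theorem.** *Fix dielectric constants $0<\epsilon_1<\epsilon_2$, a collection profile, a range $X$, and frequencies $\omega_1,\dots,\omega_J$, with $J$ arbitrary for TE and $J=1$ for TM. Let $U_1,\dots,U_J$ be admissible. For every large $Q$ there is a statistically homogeneous, ergodic medium with $\epsilon(\mathbf r)\in\{\epsilon_1,\epsilon_2\}$, defined on a common probability space with a copy of $U$, such that*

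$$
\max_j\ \sup_{|x|\le X}\left\langle\left(u_j(x)-\frac{U_j(x)}{\langle U_j(x)\rangle}\right)^2\right\rangle^{1/2}\longrightarrow0\qquad(Q\to\infty). \tag{6}
$$

*If the masses and supports of the $m_j$ are uniformly bounded, the left-hand side is $O(Q^{-1/8}\ln^{3/2}Q)$.*

Because the medium is ergodic, the averages can be taken by scanning a single large sample. We call a correlation function *attainable* if it is a locally uniform limit of correlation functions of such two-phase media. The theorem identifies the attainable set with the closure of the normalized covariances of admissible functions. This set is therefore the same for all pairs of materials and all collection profiles. Two consequences make it more explicit.

The first concerns the matrix $\mathsf C=[C_{jl}(0,0)]$ at $J$ arbitrary frequencies, the type of object recorded by hyperspectral imaging. A matrix is *completely positive* if it is a sum of terms $\mathbf v\mathbf v^T$ in which $\mathbf v$ has nonnegative entries [13].

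**Corollary 1.** *For TE polarization, $\mathsf C$ is attainable if and only if*

$$
\begin{pmatrix}1&\mathbf 1^T\\ \mathbf 1&\mathbf 1\mathbf 1^T+\mathsf C\end{pmatrix} \tag{7}
$$

*is completely positive, where $\mathbf 1=(1,\dots,1)^T$. For $J\le3$ this is equivalent to $\mathsf C$ being positive semidefinite with all entries at least $-1$. For $J\ge4$ it is strictly stronger.*

The second concerns functions of the detuning alone, such as Eq. (1).

**Corollary 2.** *For either polarization and any plateau height $C_\infty\ge0$, the function*

$$
C(x-x')=C_\infty+(P_2*c)(x-x') \tag{8}
$$

*is attainable in each of the following cases:*

*(a) $c$ is even, continuous, convex on $[0,\infty)$ and tends to zero at infinity, with any value of $c(0)$;*

*(b) $c$ is real, continuous and positive definite, with $c(0)\le(1+C_\infty)/2$.*

*The bound in (b) cannot be increased for any $C_\infty$.*

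Case (a) separates the two contributions of Eq. (1) completely. The plateau height and the amplitude and convex profile of $c$ are all free. In particular, one can have a plateau with no peak or a peak with no plateau. Case (b) allows oscillations and anticorrelations. The convolution with $P_2\propto1/[1+(2\pi\Delta\nu\tau)^2]$ is the broadening due to loss.

The difficulty in proving the theorem is spatial. A cavity can place a resonance at any frequency, but its mode has nodes and a limited extent. These produce fluctuations of LDOS that the designer did not ask for. We need a medium whose LDOS has a given spectrum and is also nearly the same at almost every point.

We start from a weak one-dimensional (1D) grating with two adjacent gaps separated by a very narrow band. This is the soliton lattice known from polyacetylene [14], in which the narrow band is formed by states bound to phase slips. Crossing two such gratings gives a separable medium, a device previously used to confine light without a complete gap [15] and to construct thin spectra [11]. It has a sharp 2D resonance at the sum of the two band positions. The same sum can be reached in many ways, so we superpose $N\gg1$ pairs of gratings with different periods and draw their resonances from the desired spectrum. Finite-gap theory [16,17] gives the LDOS of this superposition exactly. We show that the $N$ resonances dominate all other modes and that their intensities are almost independent. Their sum is then uniform in space by the law of large numbers.

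Finally, we draw an independent target spectrum for each tile of a large square grid and replace the graded medium in the tile by a fine two-phase pattern. A finite library of patterns suffices. In these samples the plateau comes from variations between tiles, a mechanism different from the single scattering in Eq. (1).

The theorem is an existence result, and its quantitative limits should be kept in mind. Our error bound is not small at quality factors available in optics, and we do not estimate the tile size or the smallest feature size. Some condition on the loss is unavoidable: for TM, correlations of order one require $Q\gtrsim\epsilon_1/(\epsilon_2-\epsilon_1)$. We do not claim control over a continuous band of fixed relative width, over several windows for TM, or over the radiative leakage of a real membrane.

In conclusion, positivity and lifetime broadening are the only constraints on the normalized spectral statistics of LDOS in 2D dielectrics of sufficiently low loss. This answers, in that limit, the design question raised in Ref. [8]. It also identifies positive definite correlation functions that no material can produce. The remaining problem is to find how much of the attainable set survives at a given contrast and a moderate quality factor.

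---

# Supplemental material

## I. Graded media with a prescribed spectrum

### A. Definitions and statement

We allow $a$ in Eq. (2) to be a symmetric tensor. Let $p_t(\mathbf r,\mathbf r')$ be the heat kernel of $-w^{-1}\nabla\cdot a\nabla$ with respect to $w\,d^2\mathbf r$. In an infinite medium, the sums over modes stand for the positive measures $\sigma_{\mathbf r}$ and, for TE, $\sigma^{\rm el}_\phi$, defined by

$$
\int e^{-t\lambda}\sigma_{\mathbf r}(d\lambda)=p_t(\mathbf r,\mathbf r),\qquad
\int\lambda e^{-2t\lambda}\sigma^{\rm el}_\phi(d\lambda)=\iint\phi\,\nabla p_t\cdot a\nabla p_t\,d^2\mathbf r\,d^2\mathbf r'. \tag{S1}
$$

Here $\phi$ and the gradients depend on $\mathbf r$. Integration by parts gives

$$
\int\lambda e^{-2t\lambda}\sigma^{\rm el}_\phi(d\lambda)=-\iint\left(\phi\,p_t\,\partial_tp_t+p_t\nabla\phi\cdot a\nabla p_t\right)d^2\mathbf r\,d^2\mathbf r'. \tag{S2}
$$

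We rescale so that $\omega_1=1$ and $\epsilon_1<1<\epsilon_2$, and put $\Lambda_j=\omega_j^2$. We write $\|\cdot\|$ for the root mean square over the ensemble. In this section, constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $Q$, on the measures $m_j$, or on $|x|\le X$. Throughout, $Q$ is large.

**Proposition 1.** *Let $m_1,\dots,m_J$ be nonrandom positive measures on $[-Y,Y]$ with total mass at most $M$, and take $J=1$ for TM. There is a statistically homogeneous graded medium, with $w-1$ and $a-1$ uniformly $O(Q^{-1/4})$, such that*

$$
\|\rho_j(x)/\mathcal N_j-U_j(x)\|\lesssim Q^{-1/8}\ln^{3/2}Q. \tag{S3}
$$

*The numbers $\mathcal N_j>0$ do not depend on the measures. For TM, $a=1$. For TE, $w=1$ and $a$ is a diagonal tensor.*

The proof occupies Secs. I B–I F and uses the parameters

$$
g=\eta^{1/2}=Q^{-1/2},\qquad b=g^3,\qquad L=\ln(1/g),\qquad N=\lfloor g^{-1/2}/L\rfloor. \tag{S4}
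$$

### B. Finite-gap potentials

We use the following standard facts [16; 17, Ch. 1]. Take band edges $0=e_0<e_1<\dots<e_{2\nu}$ and let $R(\lambda)=\prod_i(\lambda-e_i)$. Let points $\mu_i(q)\in[e_{2i-1},e_{2i}]$, $i=1,\dots,\nu$, obey Dubrovin's equations

$$
\frac{d\mu_i}{dq}=\pm\frac{2\sqrt{-R(\mu_i)}}{\prod_{l\ne i}(\mu_i-\mu_l)}, \tag{S5}
$$

with the sign reversing at the ends of each gap. This is a smooth flow on a $\nu$-dimensional torus. Define

$$
V(q)=\sum_i(e_{2i-1}+e_{2i}-2\mu_i),\qquad F(q,\lambda)=\prod_i(\lambda-\mu_i). \tag{S6}
$$

Then $-d^2/dq^2+V$ has purely absolutely continuous spectrum $\{R\ge0\}$. Its LDOS $n$ on this set, and the equation obeyed by $F$, are

$$
n(q,\lambda)=\frac{|F|}{2\pi\sqrt R},\qquad \tfrac12FF''-\tfrac14F'^2-(V-\lambda)F^2=R, \tag{S7}
$$

where primes denote derivatives in $q$.

The flow preserves the measure with equally likely signs and density

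$$
\prod_{i<l}|\mu_i-\mu_l|\ \prod_i|R(\mu_i)|^{-1/2}. \tag{S8}
$$

Indeed, the product of (S8) with $|d\mu_i/dq|$ does not depend on $\mu_i$, so the current has zero divergence. Drawing the initial point from (S8) makes $V$ statistically homogeneous.

### C. Narrow bands and their weights

Let $d$ be the smallest of $1$ and the differences $|\Lambda_j-\Lambda_l|$, $j\ne l$. Consider at most $N$ centers $\kappa_k\in[d/5,\Lambda_J]$, separated by at least $d/5N$. Around each center, open the two gaps $(\kappa_k-g,\kappa_k-b)$ and $(\kappa_k+b,\kappa_k+g)$. Write the two corresponding points $\mu$ as $\kappa_k\pm s_k^\pm$, with $s_k^\pm\in[b,g]$. Equations (S6) and (S7) give $|V|\le2Ng$ and, on the spectrum,

$$
n=\frac1{2\pi\sqrt\lambda}\prod_kf_k(\lambda-\kappa_k),\qquad
f_k(v)=\frac{|(v+s_k^-)(v-s_k^+)|}{\sqrt{(v^2-b^2)(v^2-g^2)}}. \tag{S9}
$$

For $|v|\ge2g$ we have $f_k=1+O(g/|v|)$. Hence, at any $\lambda$, the factors from all centers except the nearest multiply to $1+O(gN\ln N)=1+O(\sqrt g)$.

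Integrating (S9) over the narrow band $|\lambda-\kappa_k|\le b$ gives its weight,

$$
Z_k=\frac{g\,\xi_k}{2\sqrt{\kappa_k}}\,[1+O(\sqrt g)],\qquad \xi_k=\frac{s_k^-s_k^+-b^2/2}{g^2}\in(0,1]. \tag{S10}
$$

Outside the narrow bands, the nearest factor obeys $f_k(v)\lesssim1+\sqrt{g/(|v|-g)}$. The remaining, broad part of the LDOS therefore satisfies

$$
n^{\rm br}\lesssim\chi_0+\sqrt g\sum_{e=\kappa_k\pm g}\chi_e,\qquad \chi_e(\lambda)=|\lambda-e|^{-1/2}\,\mathbf 1_{\lambda>0}. \tag{S11}
$$

We compare (S8) with a *reference law* under which the pairs $(s_k^-,s_k^+)$ are independent, each with density proportional to

$$
\frac{s^-+s^+}{\sqrt{\Delta(s^-)\Delta(s^+)}},\qquad \Delta(s)=(s^2-b^2)(g^2-s^2). \tag{S12}
$$

The ratio of the two densities is a product of powers of $\kappa_k+O(g)$ and of $|\kappa_k-\kappa_l+O(g)|$ with $k\ne l$. Over the torus, its logarithm varies by

$$
O\Big(gN+g\sum_{k\ne l}|\kappa_k-\kappa_l|^{-1}\Big)=O(gN^2\ln N)=O(1).
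$$

After normalization, the true law thus has bounded density with respect to the reference law.

Let $\mathcal I_p=\int_b^gs^p\Delta(s)^{-1/2}ds$. Under (S12), $\langle s^-s^+\rangle=\mathcal I_2/\mathcal I_0$. Here $\mathcal I_0=\mathsf K/g$ and $\mathcal I_2=g\mathsf E$, where $\mathsf K$ and $\mathsf E$ are complete elliptic integrals with complementary modulus $b/g=g^2$. Since $\mathsf K\sim2L$ and $\mathsf E\to1$, the reference mean of $\xi_k$ is

$$
\bar\xi=\mathsf E/\mathsf K-g^4/2\sim1/(2L). \tag{S13}
$$

### D. Crossing two potentials

For each $k=1,\dots,N$, independently draw a label $(j_k,y_k)$. It equals $j$ together with a point in $dy$ with probability $m_j(dy)/M$. With the remaining probability, $k$ is left unused. For each used $k$ set

$$
\alpha_k=\frac d4\Big(1+\frac kN\Big),\qquad \beta_k=\Lambda_{j_k}-\alpha_k+\eta y_k. \tag{S14}
$$

Both families satisfy the assumptions on centers in Sec. I C. Moreover:

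- $\alpha_k+\beta_l-\Lambda_j$ equals $\eta y_k$ if $k=l$ and $j_k=j$. Otherwise its modulus is at least $d/5N$.
- $|\Lambda_j-\alpha_k|$ and $|\Lambda_j-\beta_k|$ are at least $d/5$.

Given the labels, draw independent potentials $V_1$ and $V_2$ with centers $\alpha_k$ and $\beta_k$. Denote their LDOS by $n_1,n_2$ and their variables (S10) by $\xi_k,\xi_k'$. The operator $H_0=-\nabla^2+V_1(r_1)+V_2(r_2)$ is separable, so its LDOS is the convolution $n_1*n_2$. For a bounded Lipschitz function $\vartheta$, define

$$
\Phi_\vartheta=\int\vartheta(\lambda)\,P_\eta(\lambda-\Lambda_j-\eta x)\,(n_1*n_2)(\lambda)\,d\lambda. \tag{S15}
$$

We split each $n_i$ into its narrow and broad parts and estimate four contributions.

*Broad with broad.* For $e,e'$ in a bounded subset of $[0,\infty)$,

$$
(\chi_e*\chi_{e'})(\lambda)\lesssim1+\ln_+\frac1{|\lambda-e-e'|}.
$$

The integral between the two singularities is at most $\pi$, and the two outer intervals have bounded length and give the logarithm. Averaging with $P_\eta$ gives $O(L)$. By (S11), this contribution is $O[(1+N\sqrt g)^2L]=O(L)$.

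*Narrow with broad.* We have $(P_\eta*\chi_e)(\lambda)\lesssim|\lambda-e|^{-1/2}$. By the two properties listed after (S14), $P_\eta*n^{\rm br}$ is evaluated at a distance at least $g/2$ from every edge $\kappa_k\pm g$ and at least $d/10$ from zero. It is therefore $O(N)$. The total narrow weight is $O(Ng)$, so this contribution is $O(N^2g)=O(1)$.

*Nonresonant narrow pairs.* These are all pairs except those with $k=l$ and $j_k=j$. Their total weight is $O(N^2g^2)$, and $P_\eta=O(\eta N^2)$ on their support. They contribute $O(N^4g^4)=O(1)$.

*Resonant narrow pairs.* Each lies within $2b=2g\eta$ of $\Lambda_j+\eta y_k$. By (S10) and $\eta=g^2$, it contributes

$$
\vartheta(\Lambda_j)\,\gamma_{kj}\,\xi_k\xi_k'\,P_1(x-y_k)+O(\sqrt g),\qquad
\gamma_{kj}=\frac1{4\sqrt{\alpha_k(\Lambda_j-\alpha_k)}}.
$$

Adding the four contributions, we obtain in every realization

$$
\Phi_\vartheta=\vartheta(\Lambda_j)\,S+O(L),\qquad S=\sum_{k:\,j_k=j}\gamma_{kj}\,\xi_k\xi_k'\,P_1(x-y_k). \tag{S16}
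$$

In particular, $\Phi_\vartheta=O(N)$.

Under the reference law, $S$ is a sum of $N$ independent terms, some of which vanish. Its mean is $\mathcal N_jU_j(x)$, where

$$
\mathcal N_j=\frac{\bar\xi^{\,2}}M\sum_{k=1}^N\gamma_{kj}\asymp\frac N{L^2}.
$$

Since $(\xi_k\xi_k')^2\le\xi_k\xi_k'$, its variance is $O(N\bar\xi^{\,2})=O(N/L^2)$. The true law has bounded density with respect to the reference law, uniformly in the labels. It therefore obeys the same bound on the mean square deviation from $\mathcal N_jU_j(x)$. At every point of the plane,

$$
\|\Phi_\vartheta/\mathcal N_j-\vartheta(\Lambda_j)U_j(x)\|\lesssim\frac L{\sqrt N}+\frac{L^3}N\lesssim Q^{-1/8}\ln^{3/2}Q. \tag{S17}
$$

The right-hand side absorbs any further error of order one in $\Phi_\vartheta$. In particular, it absorbs a factor $1+O(Ng)$ in a nonnegative integrand, because $N^2g\le1$.

### E. TM polarization

Take $\epsilon=1-V_1(r_1)-V_2(r_2)=1+O(Ng)$ and $z=1+\eta(x+i)$. The point LDOS is $\pi^{-1}\mathrm{Im}\,G(\mathbf r,\mathbf r)$, where

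$$
G=(-\nabla^2-z\epsilon)^{-1}=(H_0-z+T)^{-1},\qquad T=(z-1)(V_1+V_2).
$$

Let $G_0=(H_0-z)^{-1}$ and $\delta=\sup|T|/\eta$. The operator norm of $G_0$ is at most $1/\eta$, and the Ward identity reads

$$
\int|G_0(\mathbf r',\mathbf r)|^2d^2\mathbf r'=\mathrm{Im}\,G_0(\mathbf r,\mathbf r)/\eta .
$$

Applying the Cauchy–Schwarz inequality to $G-G_0=-G_0T(1+G_0T)^{-1}G_0$ gives, for $\delta<1$,

$$
|(G-G_0)(\mathbf r,\mathbf r)|\le\frac\delta{1-\delta}\,\mathrm{Im}\,G_0(\mathbf r,\mathbf r). \tag{S18}
$$

Here $\delta=O(Ng)$, so the point LDOS equals $\Phi_1[1+O(Ng)]$. Equation (S17) gives (S3) for point collection. Minkowski's inequality extends it to any collection profile.

For an arbitrary TM medium, (S18) also applies with $H_0=-\nabla^2$ and $T=z(1-\epsilon)$. The LDOS is then nearly that of a uniform medium if $Q\sup|\epsilon-1|\ll1$. This is the lower bound on $Q$ quoted in the main text.

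### F. TE polarization

For each of the two potentials define $h>0$ by

$$
h(q)^2=\prod_k\Big(1-\frac{s_k^-}{\kappa_k}\Big)\Big(1+\frac{s_k^+}{\kappa_k}\Big)=1+O(Ng). \tag{S19}
$$

This is a constant multiple of $F(q,0)$. Since $R(0)=0$, the second equation in (S7) gives $h''=Vh$. Both $h$ and $h''$ are uniformly bounded, and hence so is $h'$.

Introduce the coordinate $r$ by $dr=h^2dq$ and put $a(r)=h^4$. The substitution $\psi=\varphi/h$ is unitary and transforms $-\partial_ra\partial_r$ into $-\partial_q^2+V$. The LDOS in the coordinate $r$ is $h^{-2}n$. To make $a(r)$ statistically homogeneous, we multiply the density (S8) by $dr/dq=h^2$. This bounded factor does not affect the estimates of Sec. I D.

Now take $w=1$ and the tensor $a=\mathrm{diag}[a_1(r_1),a_2(r_2)]$ built from $V_1$ and $V_2$. Equation (2) separates at all frequencies at once, which is why several windows can be treated for TE. Its spectral measure is

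$$
\sigma_{\mathbf r}(d\lambda)=[1+O(Ng)]\,(n_1*n_2)(\lambda)\,d\lambda .
$$

Thus (S17) also holds for $\widetilde\Phi_\vartheta(\mathbf r)$, defined as in (S15) with $\sigma_{\mathbf r}$ in place of $n_1*n_2$.

The tensor $a$ has bounded derivatives. In the last term of (S2) we may therefore use $\int p_t\nabla p_t\,d^2\mathbf r'=\frac12\nabla[p_{2t}(\mathbf r,\mathbf r)]$ and integrate by parts once more. For a spot centered at the origin, this yields

$$
\rho_j(x)=\int\phi\,\widetilde\Phi_\theta\,d^2\mathbf r+\frac12\int(\nabla\cdot a\nabla\phi)\,\widetilde\Phi_{\theta/\lambda}\,d^2\mathbf r. \tag{S20}
$$

The function $\nabla\cdot a\nabla\phi$ is uniformly bounded, has fixed compact support, and integrates to zero. We can consequently subtract the constant $\mathcal N_jU_j(x)/\Lambda_j$ from $\widetilde\Phi_{\theta/\lambda}$ in the second integral. Equation (S17) and Minkowski's inequality now give (S3). This proves Proposition 1. ∎

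## II. From graded media to two-phase samples

### A. Continuity of LDOS in the medium

In this section $\eta>0$ is fixed. Let $\mathcal X$ be the set of TM or TE media whose coefficients $w$ and $a$ lie between fixed positive bounds, chosen to accommodate both materials. We say that media converge if $w$ converges weakly-$*$ and $a$ converges in the sense of homogenization (H-convergence) on every disk. We use the following standard results.

1. The space $\mathcal X$ is compact and metrizable. Two convergent sequences that coincide on an open set have the same limit there. If $a_n$ H-converges to $a$, $\psi_n\rightharpoonup\psi$ in $H^1_{\rm loc}$, and $\nabla\cdot a_n\nabla\psi_n$ converges strongly in $H^{-1}_{\rm loc}$, then $a_n\nabla\psi_n\rightharpoonup a\nabla\psi$ in $L^2_{\rm loc}$ [18, Ch. 1].

2. Uniformly on $\mathcal X$, the kernel $p_t$ is locally Hölder continuous for $t>0$, and $|\partial_t^kp_t|\le B_kt^{-1-k}\exp(-|\mathbf r-\mathbf r'|^2/Bt)$ with constants $B_k$ and $B$ [19].

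3. Every measurable $w$ with values in $[\epsilon_1,\epsilon_2]$ is a weak-$*$ limit of two-phase functions. The H-limits of 2D mixtures of scalars $a_-<a_+$ include every measurable symmetric tensor field whose eigenvalues $a_1\le a_2$ lie in $[a_-,a_+]$ and obey $a_1(a_-+a_+-a_2)\ge a_-a_+$ [20; 18, Ch. 2].

For $a_-=1/\epsilon_2<1<a_+=1/\epsilon_1$, the last inequality is strict at the identity tensor. Hence, for large $Q$, all the media of Proposition 1 are limits of two-phase media.

**Proposition 2.** *At fixed $\eta>0$, the LDOS (3) is jointly continuous in the medium, the position and the frequency.*

*Proof.* Let $(w_n,a_n)\to(w,a)$. For $s>0$ and continuous, compactly supported $f$, the solutions of

$$
-\nabla\cdot a_n\nabla\psi_n+sw_n\psi_n=w_nf
$$

are bounded in $H^1(\mathbb R^2)$. A subsequence converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$. Along it, $w_n(f-s\psi_n)$ converges weakly in $L^2_{\rm loc}$, and therefore strongly in $H^{-1}_{\rm loc}$. By item 1, the limit is the unique solution of the equation with coefficients $(w,a)$.

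By item 2, the heat kernels are precompact for locally uniform convergence. The convergence of resolvents just proved identifies the Laplace transform in time of any limit kernel. Thus $p_t^{(n)}\to p_t$ locally uniformly.

The continuity theorem for Laplace transforms now gives vague convergence of $\sigma^{(n)}_{\mathbf r_n}$ to $\sigma_{\mathbf r}$ whenever $\mathbf r_n\to\mathbf r$. The bound

$$
\sigma_{\mathbf r}([0,\Lambda])\le e\,p_{1/\Lambda}(\mathbf r,\mathbf r)\le eB_0\Lambda
$$

controls the Lorentzian tail uniformly. This proves the claim for TM.

For TE, the bound on $\partial_t^2p_t$ shows that $\nabla\cdot a_n\nabla p_t^{(n)}=\partial_tp_t^{(n)}$ also converges locally uniformly. Caccioppoli's inequality bounds $\nabla p_t^{(n)}$ in $L^2$ over the collection spot by a Gaussian in $\mathbf r'$. Item 1 and dominated convergence then let us pass to the limit in (S2), also when the center of the spot converges. So $\lambda\sigma^{\rm el}_\phi$ converges vaguely. This suffices, since $\theta(\lambda)/\lambda$ is continuous and compactly supported. ∎

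By compactness and translation invariance of $\mathcal X$, the LDOS in our windows is bounded by some number $B_\eta$. It is also local: for each $\delta>0$ there is a length $D_0$ such that media coinciding within $D_0$ of $\mathbf r$ have LDOS at $\mathbf r$ differing by less than $\delta$. Otherwise we could center a sequence of counterexamples at the origin, with $D_0\to\infty$, and extract two sequences with a common limit. That would contradict Proposition 2.

### B. Random mosaic and proof of the theorem

Suppose first that the random measures $m_j$ are supported in $[-Y,Y]$ and have total mass at most $M$. Cover the plane with a square grid of side $D\gg D_0$ and uniformly random offset. Independently for each tile, draw a copy of $(m_1,\dots,m_J)$ and then a graded medium as in Proposition 1.

The closure of the set of two-phase media is compact. By Proposition 2, there is therefore a finite list of two-phase media with the following property: every graded medium has a member of the list whose LDOS differs from its own by less than $\delta$ throughout the tile and the windows. Fill each tile with the restriction of the first such member.

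The resulting medium consists of independent, identically distributed tiles on a randomly shifted grid. It is statistically homogeneous and ergodic. Let $U$ be the target drawn for the tile containing the observation point. Since the offset is independent of the draws, $U$ has the required law.

With probability at least $1-4D_0/D$, the observation point is farther than $D_0$ from the edges of its tile. Its LDOS is then within $2\delta$ of that of the graded medium. In the remaining case the difference is at most $B_\eta$. The root-mean-square difference is thus at most

$$
2\delta+2B_\eta\sqrt{D_0/D}.
$$

We make this negligible by choosing first $\delta$ and then $D$, so (S3) holds for the mosaic.

Because $\mathcal N_j$ is the same in all tiles, it cancels in $u_j$. Also, $\langle U_j(x)\rangle$ is bounded below on $|x|\le X$. This proves Eq. (6), with the stated rate, for bounded measures.

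For general admissible $U$, restrict the measures to $[-Y,Y]$ and replace them by zero whenever their total mass exceeds $M$. For $|x|\le X$, the ratio $P_1(x-y)/P_1(y)$ is bounded above and below uniformly in $y$. By dominated convergence, the truncated spectra tend to $U_j(x)$ in mean square, uniformly in $|x|\le X$, as $M\to\infty$ and then $Y\to\infty$. Letting $M$ and $Y$ grow sufficiently slowly with $Q$ completes the proof. ∎

## III. Attainable correlation functions

Equation (6) and the Cauchy–Schwarz inequality imply uniform convergence of $C_{jl}(x,x')$ for $|x|,|x'|\le X$. Letting $X$ grow slowly with $Q$ shows that the normalized covariance of every admissible family is attainable.

### A. Correlation matrix

The completely positive matrices form a closed convex cone [13]. For any medium, the matrix (7) is $\langle\mathbf v\mathbf v^T\rangle$ with $\mathbf v=(1,u_1(0),\dots,u_J(0))^T$, so it lies in this cone. The same holds for limits.

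For the converse we use a standard argument from completely positive programming [21]. Write (7) as a finite sum $\sum_i\mathbf v_i\mathbf v_i^T$, with $\mathbf v_i=(t_i,\mathbf z_i)$ nonnegative. Then

$$
\sum_it_i^2=1,\qquad \sum_it_i\mathbf z_i=\mathbf 1,\qquad \sum_i\mathbf z_i\mathbf z_i^T=\mathbf 1\mathbf 1^T+\mathsf C .
$$

If all $t_i>0$, let $\mathbf u=\mathbf z_i/t_i$ with probability $t_i^2$. This vector has mean $\mathbf 1$ and covariance $\mathsf C$. The measures $m_j=\pi u_j\delta_0$ give $U_j(0)=u_j$, and the theorem applies. If some $t_i$ vanish, replace them by a small positive number, renormalize, and take the limit.

A matrix of order at most four is completely positive exactly when it is positive semidefinite and entrywise nonnegative. For order five or more this equivalence fails [13]. Since the cone is closed, counterexamples can be taken with strictly positive entries. A positive diagonal scaling then brings them to the form (7). Finally, by its Schur complement, (7) is positive semidefinite exactly when $\mathsf C$ is. This proves Corollary 1. ∎

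### B. Peak and plateau

If a random measure $m$ has unit mean density and covariance $C_\infty+c(y-y')$, then $U=P_1*m$ has unit mean and covariance (8), because $P_1*P_1=P_2$. It suffices to construct $m$. Let $A\ge0$ be a random variable with mean one and variance $C_\infty$. If $c=0$, take $m=A\,dy$. Assume from now on that $c(0)>0$.

In case (a), Pólya's representation [22] gives

$$
c(y)=c(0)\,\big\langle(1-|y|/\zeta)_+\big\rangle
$$

for some random length $\zeta>0$, which we take independent of $A$. Given $A$ and $\zeta$, place rectangular pulses of height $c(0)$ and length $\zeta$ at Poisson points of density $A/[c(0)\zeta]$. Their sum has conditional mean $A$ and conditional covariance $A\,c(0)(1-|y|/\zeta)_+$. Its total covariance is $C_\infty+c(y)$, as required.

In case (b), Bochner's theorem gives $c(y)=c(0)\langle\cos py\rangle$ for some random $p$. Take $A$, $p$ and a uniform phase $\varphi$ to be independent, and set

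$$
m(dy)=A\left[1+\sqrt{\frac{2c(0)}{1+C_\infty}}\,\cos(py+\varphi)\right]dy. \tag{S21}
$$

This measure is positive under the stated bound and has the required covariance.

To show that the bound is optimal, suppose that $C_\infty+\Gamma\cos p(x-x')$ is attainable for some $p>0$. Sample the normalized LDOS of the approximating media at $n\ge3$ equally spaced points over one period. Separate the zeroth and first discrete Fourier harmonics:

$$
u_i=\bar u+\mathcal A\cos(2\pi i/n+\varphi)+\varepsilon_i,\qquad \mathcal A\ge0 .
$$

Convergence of the second moments implies

$$
\langle\bar u^2\rangle\to1+C_\infty,\qquad \langle\mathcal A^2\rangle\to2\Gamma,\qquad \langle\varepsilon_i^2\rangle\to0 .
$$

One sample point has phase within $\pi/n$ of a minimum of the cosine. Since $u_i\ge0$ there,

$$
\mathcal A\cos(\pi/n)\le\bar u+\max_i|\varepsilon_i| .
$$

Hence $2\Gamma\cos^2(\pi/n)\le1+C_\infty$ for every $n$, which gives

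$$
\Gamma\le(1+C_\infty)/2. \tag{S22}
$$

For $c(y)=c(0)\cos py$, Eq. (8) has $\Gamma=c(0)e^{-2p}$. If $c(0)>(1+C_\infty)/2$, this violates (S22) for small $p$. This proves Corollary 2. ∎
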